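# Solving the Gauge Invariant Vertex Equations of Fermionic Superfluids with Pair Fluctuations: Response to All Orders and the Meissner Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $G_0G$ theory of pair fluctuations the electromagnetic (EM) vertex obeys an integral equation, and the Ward identity (WI) has so far only been shown to be consistent with it. We solve this equation and its nonlinear extensions on a cubic lattice, at every coupling and positive temperature, without the pseudogap approximation. The response kernels of all orders exist, are unique, and are meromorphic in the upper half frequency planes, where they are gauge invariant and conserve the current. The linear vertex is the limit of closed formulas, each of which obeys the WI exactly. We also obtain the static transverse vertex, which the WI does not determine. On the BEC side at low temperature we prove a formula for the superfluid density with relative error $O(T^{5/2})$. It contains a backflow factor that is missing from the standard $G_0G$ expression.

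## I. Introduction

A theory of EM response must conserve charge and be independent of the gauge [1,2]. For mean field superconductors this is now understood at every order in the field [3], and the linear response with Gaussian fluctuations has been treated in Ref. [4]. Self-consistent pair fluctuations are harder, because the pair propagator contains the full Green's function and the vertex appears in its own definition.

The closest earlier work is that of He and Guo [5]. They inserted the EM vertex into the self-energy and gap equation of the $G_0G$ theory [6,7] and obtained coupled equations for the linear vertex of the superfluid. Their verification of the WI uses the WI of the full vertex inside an Aslamazov-Larkin (AL) diagram. It becomes a proof only when the equations are known to have a unique solution. Boyack et al. [8] extended the construction to general self-energies, with explicit results when the integral equation terminates. For the full $G_0G$ theory it does not. To our knowledge, its solvability, its continuation from Matsubara frequencies and its transverse solution have not been established. These questions matter now that calculations are being made without the pseudogap approximation [9].

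We first specify the theory. A contact attraction $g=-U<0$ needs a cutoff, and we use a cubic lattice because it preserves gauge invariance. Thus $\xi_{\mathbf k}=m^{-1}\sum_j(1-\cos k_j)-\mu$ and $G_0(K)=(i\omega-\xi_{\mathbf k})^{-1}$. The symbol $\int_{\mathbf k}$ is the Brillouin zone average and $\sum_K=T\sum_\omega\int_{\mathbf k}$. The four-momentum $K$ is fermionic, $P$ and $Q$ are bosonic, and $f,b$ are the Fermi and Bose functions. The equilibrium equations are

$$
G^{-1}=G_0^{-1}-\Sigma,\qquad \Sigma(K)=-\sum_P\mathcal D(P)G_0(P-K),\tag{1}
$$

$$
\chi(P)=\sum_KG(K)G_0(P-K),\qquad L=\frac1U-\chi,\qquad L\mathcal D=1.\tag{2}
$$

In a uniform superfluid $\mathcal D=D+\Delta^2\delta(P)$, with $D=1/L=-t_{\rm pg}$ and $\sum_P\delta(P)=1$. Then $L\mathcal D=1$ includes the gap equation, and $\Sigma=\Sigma_{\rm pg}-\Delta^2G_0(-K)$. The high frequency limit $U$ of $D$ contributes $-U\int_{\mathbf k}f(\xi_{\mathbf k})$ to $\Sigma_{\rm pg}$.

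An *equilibrium solution* is a cubic symmetric solution of Eqs. (1) and (2) with two properties:

- $G(\mathbf k,\zeta)=\int\rho_{\mathbf k}(d\nu)/(\zeta-\nu)$, where the $\rho_{\mathbf k}$ are probability measures, weakly continuous in $\mathbf k$.
- $L(\mathbf p,0)\ge0$, and $\mathcal D(\mathbf p,0)$ is a finite positive measure in $\mathbf p$.

This covers the normal phase and condensates at any momenta. Appendix A proves that an equilibrium solution exists for every $U>0$, $T>0$ and $\mu$. It also shows that $D(\mathbf p,\zeta)$ is analytic off the real axis and bounded on $|\mathrm{Im}\,\zeta|\ge\epsilon$ for each $\epsilon>0$.

Sections II and III hold for every equilibrium solution. In Section II we construct the vertices of all orders at large Matsubara frequencies and prove their WIs. In Section III we continue the response to the whole upper half plane. Section IV treats the Meissner effect, and Section V concludes.

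## II. The proof of the Ward identities at large Matsubara frequencies

We couple the fermions to a scalar potential and to Peierls phases. The bare linear vertex is $\gamma^\mu=(1,m^{-1}\sin(k_j+q_j/2))$. With $Q=(z,\mathbf q)$, $\hat q_j=2\sin(q_j/2)$ and $q_\mu=(z,-\hat{\mathbf q})$, it satisfies $q_\mu\gamma^\mu=G_0^{-1}(K+Q)-G_0^{-1}(K)$. In the field, Dyson's equation is supplemented by

$$
\Sigma(1,2)=-\mathcal D(1,2)G_0(2,1),\qquad \chi(1,2)=G(1,2)G_0(1,2),\qquad L\mathcal D=\mathcal DL=1.\tag{3}
$$

The last products are operator products. For $\mathcal D(1,2)=D(1,2)+\Delta(1)\Delta^*(2)$ they express the ladder sum, the gap equation and its conjugate.

Apply $n$ plane waves with amplitudes $\lambda_j$ and four-momenta $Q_j=(z_j,\mathbf q_j)$. We take $z_j=i\Omega_j$ with $\Omega_j>0$, as appropriate for the retarded response, and keep terms at most linear in each $\lambda_j$. For $J\subseteq\{1,\dots,n\}$ let $Q_J=\sum_{j\in J}Q_j$. A superscript $J$ denotes the coefficient of $\prod_{j\in J}\lambda_j$, as a function of the incoming four-momentum. The bare and full vertices $\gamma^J$ and $\Gamma^J$ are the coefficients of $-G_0^{-1}$ and $-G^{-1}$. For $J\neq\emptyset$ we seek $\Gamma^J$ bounded and continuous in $\mathbf k$. Expanding gives

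$$
G^J=\sum G\,\Gamma^{I_1}G\cdots\Gamma^{I_r}G,\qquad
\mathcal D^J=\sum\mathcal D\,\chi^{I_1}\mathcal D\cdots\chi^{I_r}\mathcal D,\tag{4}
$$

$$
\Gamma^J(K)=\gamma^J-\sum_{I\subseteq J}\sum_P\mathcal D^{J\setminus I}(P)\,G_0^I(P-K-Q_I),\qquad
\chi^J(P)=\sum_{I\subseteq J}\sum_KG^{J\setminus I}(K)\,G_0^I(P-K).\tag{5}
$$

The sums in Eq. (4) run over ordered partitions of $J$ into nonempty blocks, and each factor carries the running four-momentum.

The expression for $\mathcal D^J$ is well defined even with a condensate. The factors $\mathcal D$ have distinct frequencies, so at most one is a measure. The expression solves both equations for $\mathcal D$ in Eq. (3), because $L\mathcal D=1$ in equilibrium. It is the only solution, because at least one of $L(P)$ and $L(P+Q_J)$ has nonzero frequency and can be divided out.

For $n=1$, Eq. (5) reads

$$
\Gamma^\mu(K)=\gamma^\mu-\sum_P\mathcal D(P)G_0^\mu(P-K-Q)-\sum_P\mathcal D(P+Q)\chi^\mu(P)\mathcal D(P)G_0(P-K).\tag{6}
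$$

These are the Maki-Thompson (MT) term and the two AL terms. The $\delta$ functions in the last sum produce the collective mode vertices of Ref. [5], in the form $\Lambda_1^\mu=\Delta\chi^\mu(0)/L(Q)$ and $\Lambda_2^\mu=\Delta\chi^\mu(-Q)/L(-Q)$. Like Ref. [8], we do not use the relation $G(-K)=G_0(-K)[1-\Delta^2G_0(-K)G(K)]$, which is implicit in Ref. [5] but is special to BCS theory.

We now isolate the unknown of highest order, $X=G^J$. With $Q=Q_J$, Eqs. (4) and (5) become

$$
(1+\mathcal K)X=S^J,\qquad \mathcal K=\mathcal G\,\mathcal B\,\Pi\,\mathcal C,\tag{7}
$$

where $S^J$ contains only bare and lower order quantities, and

$$
\mathcal CX(P)=\sum_KX(K)G_0(P-K),\qquad \Pi Y(P)=\mathcal D(P+Q)\mathcal D(P)Y(P),
$$

$$
\mathcal BY(K)=\sum_PY(P)G_0(P-K),\qquad \mathcal G\Gamma(K)=G(K+Q)G(K)\Gamma(K).
$$

Use the norm $\|X\|_2^2=\sum_K|X|^2$. Since $|G_0(\mathbf r,\tau)|\le1$, Parseval's identity gives $\|\mathcal B\|,\|\mathcal C\|\le1$. Since $\|G_0\|_2^2\le1/(4T)$, both operators also produce bounded functions that are continuous in momentum.

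Let $d$ be the supremum of $|D|$ over nonzero Matsubara frequencies, and let $R=T\int_{\mathbf p}\mathcal D(\mathbf p,0)$. Each of the two frequencies at which $\Pi$ contains a measure contributes at most $Rd/(4T)$ to $\|\mathcal B\Pi\mathcal C\|$. The others together contribute at most $d^2$. Finally $|G|\le1/|\omega|$ gives $\|\mathcal G\|\le2/(\pi T\Omega_J)$. Hence

$$
\|\mathcal K\|\le\frac{\Omega_0}{\Omega_J},\qquad \Omega_0=\frac{2}{\pi T}\Big(d^2+\frac{Rd}{2T}\Big).\tag{8}
$$

By induction on $|J|$, *the vertices of all orders exist and are unique when every $\Omega_j>\Omega_0$.*

The WIs now follow. Let the $n$th wave be the pure gauge $A_\mu=q_{n\mu}\theta$ with $\theta=\lambda_ne^{iQ_nx}$. It changes $G_0$ into $e^\theta G_0e^{-\theta}$. If $(G,\mathcal D)$ solves Eq. (3) without this wave, then $(e^\theta Ge^{-\theta},e^{2\theta}\mathcal De^{-2\theta})$ solves it with the wave, and its vertices are bounded. By uniqueness it is the solution constructed above. For $n\notin J$ this gives

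$$
q_{n\mu}\Gamma^{J\cup\{n\},\mu}(K)=\Gamma^J(K)-\Gamma^J(K+Q_n),\qquad \Gamma^\emptyset=-G^{-1}.\tag{9}
$$

The case $J=\emptyset$ is the WI of Ref. [5].

The response kernel of order $|J|$ is $\mathcal R^{J,\nu}=2\sum_{I\subseteq J}\sum_K\gamma^{I,\nu}G^{J\setminus I}$, where $\nu$ labels the outgoing current. By the covariance just proved, it vanishes when any incoming wave is a pure gauge.

Current conservation is a separate statement. The divergence of the current is proportional to the diagonal of $[G_0^{-1},G]=[\Sigma,G]$. The local Hartree term drops out of this diagonal, and Eq. (3) gives

$$
[\Sigma,G](1,1)=-[\mathcal D-U,\chi](1,1)=0,\tag{10}
$$

because $\mathcal D\chi=\chi\mathcal D=\mathcal D/U-1$. Thus each kernel is transverse on all of its legs.

## III. Gauge invariant response in the whole upper half plane

The physical response requires complex frequencies near the real axis, where the iteration of Eq. (7) need not converge. Following Eliashberg [10], we keep track of the separate cuts of the vertex. We do so in a function space in which $\mathcal K$ is compact.

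Fix $0<\epsilon<\pi T$. Let $\mathcal H$ be the Hardy space of functions $u(\mathbf k,\zeta)$ analytic in $|\mathrm{Im}\,\zeta|>\epsilon$, with the Hilbert norm

$$
\|u\|^2=\sum_\pm\int_{\mathbf k}\,\sup_{y>\epsilon}\int dx\,|u(\mathbf k,x\pm iy)|^2 .
$$

We represent $X=G^J$ by a family of components, one for each cut:

$$
X(\mathbf k,\zeta)=\sum_{I\subseteq J}X_I(\mathbf k,\zeta+z_I),\qquad X_I\in\mathcal H.\tag{11}
$$

Appendix B defines every operation in Eqs. (4) and (5) on such families, for $z$ in the domain $\mathcal U=\{\mathrm{Im}\,z_j>3\epsilon\ \text{for all }j\}$. It proves three properties.

1. The operations are uniformly bounded and analytic in $z\in\mathcal U$. At Matsubara values of $z$ they reduce to the original ones.
2. $\|\mathcal K(z)\|\to0$ as $|z_J|\to\infty$ in $\mathcal U$.
3. $\mathcal K(z)$ is compact.

We use the analytic Fredholm theorem [11]: if a compact operator $\mathcal K(z)$ is analytic on a connected domain and $1+\mathcal K$ is invertible at one point, then $(1+\mathcal K)^{-1}$ is meromorphic on the domain. Its proof, by local reduction to a finite determinant, applies to any number of variables.

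Properties 1–3 and induction on $|J|$ therefore solve Eq. (7) meromorphically on $\mathcal U$. When all $\mathrm{Im}\,z_j$ are large, the solution is analytic and bounded. At large Matsubara values it gives bounded vertices satisfying Eqs. (4) and (5), so it coincides with the solution of Section II. The final frequency sum in $\mathcal R^{J,\nu}$ is continued by Eq. (B2).

This continuation is unique. A function that is analytic and polynomially bounded in a half plane $\mathrm{Im}\,z>\eta$, and vanishes at all Matsubara points there, is zero. Indeed, after division by a power of $z+i$ it is bounded, and its zeros violate the Blaschke condition. Applying this to one variable at a time shows that the kernels do not depend on $\epsilon$ and remain transverse. Letting $\epsilon\to0$, we obtain our first main result.

> *For every equilibrium solution, the EM response kernel of each order has a unique meromorphic continuation to $\{\mathrm{Im}\,z_j>0\}$ that is polynomially bounded at large imaginary parts. It is gauge invariant and conserves the current throughout this domain.*

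The same argument applies to the linear vertex itself. The cuts $\mathrm{Im}\,\zeta=0$ and $\mathrm{Im}(\zeta+z)=0$ leave three regions. In them we use the variables $(\zeta,z)$, $(-\zeta,\zeta+z)$ and $(-\zeta-z,z)$, respectively. Each pair ranges over a product of upper half planes, and its Matsubara points form a product set. Hence the vertex has a unique continuation, and

$$
q_\mu\Gamma^\mu=G^{-1}(\mathbf k+\mathbf q,\zeta+z)-G^{-1}(\mathbf k,\zeta)\tag{12}
$$

in all three regions. By property 2, at fixed $\mathbf q$ there are only finitely many poles in $z$ above any line $\mathrm{Im}\,z=\eta>0$.

Compactness also gives closed formulas for the linear vertex. For $n=1$ the two components in Eq. (11) are determined by their sum. Thus Eq. (12) says $q_\mu X^\mu=w$, where

$$
w=\big(G(\mathbf k,\cdot),\,-G(\mathbf k+\mathbf q,\cdot)\big)
$$

is independent of $z$. Choose an orthonormal basis $e_1,e_2,\dots$ of $\mathcal H\oplus\mathcal H$ with $e_1\propto w$, and let $P_N$ project on its first $N$ vectors. Replace $\mathcal K$ by $\mathcal KP_N$ in Eq. (7). Whenever the matrix $M$ below is invertible, the unique solution is

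$$
X_N^\mu=S^\mu-\sum_{a,a'=1}^N\mathcal Ke_a\,(M^{-1})_{aa'}\langle e_{a'},S^\mu\rangle,\qquad
M_{aa'}=\delta_{aa'}+\langle e_a,\mathcal Ke_{a'}\rangle.\tag{13}
$$

Since $q_\mu S^\mu=(1+\mathcal K)w=(1+\mathcal KP_N)w$, we have $q_\mu X_N^\mu=w$. So *the vertex $\Gamma_N^\mu=X_N^\mu/[G(K+Q)G(K)]$ obeys the WI exactly for every $N\ge1$.* Compactness gives $\|\mathcal K-\mathcal KP_N\|\to0$. Therefore $X_N^\mu\to X^\mu$ wherever $1+\mathcal K$ is invertible, which is all of $\mathcal U$ except a discrete set.

As an application we derive the $f$-sum rule. The linear kernel is

$$
\mathcal R^{\mu\nu}=2\sum_KX^\mu\gamma^\nu+\kappa\,\delta^{\mu\nu}(1-\delta^{\mu0}),\qquad
\kappa=\frac2m\sum_KG(K)e^{i\omega0^+}\cos k_x,\tag{14}
$$

where $\kappa$ is the lattice form of density over mass. Transversality on both legs gives $z^2\mathcal R^{00}=\hat q_i\hat q_j\mathcal R^{ij}$. Equation (B2) and the Cauchy-Schwarz inequality bound the first term of Eq. (14) by $C(\mathrm{Im}\,z)^{-1/2}$ at large $\mathrm{Im}\,z$. Hence

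$$
\lim_{\mathrm{Im}\,z\to\infty}z^2\mathcal R^{00}(z,\mathbf q)=\kappa\,\hat{\mathbf q}^2.\tag{15}
$$

## IV. The transverse vertex and the Meissner effect

In this section $\mathcal D=D+\Delta^2\delta$ with $\Delta\ge0$, and $L(\mathbf p,0)$ is bounded below by a positive multiple of $p^2$. The superfluid density is defined by $n_s/m=\lim_{q\to0}\mathcal R^{xx}(0,q\hat{\mathbf y})$.

We solve the static version of Eq. (6) in the space $\mathcal O$ of bounded functions that are continuous in $\mathbf k$ and odd in $k_x$, with the supremum norm. Since $\chi^x$ is odd in $p_x$, the collective mode terms vanish. The equation takes the form $(1+\mathcal A_q)\Gamma^x=s_q$ with $\mathcal A_q=\mathcal B\Pi\mathcal C\mathcal G$.

Both $\mathcal A_q$ and $s_q$ converge in norm as $q\to0$. The only singular contribution is the AL term at zero pair frequency. There $G_0(P-K)$ may be replaced by its part $G_0^{\rm odd}$ that is odd in $p_x$, and both this part and $\chi^x$ are $O(|\sin p_x|)$. The remaining weight $\sin^2p_x\,D(\mathbf p+\mathbf q,0)D(\mathbf p,0)$ converges in $L^1$, because $\sin p_x\,D(\mathbf p,0)$ is square integrable. We call the limit operator $\mathcal A$.

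Write $\partial$ for the derivative in the $x$ component of momentum, and define

$$
v=\partial\xi,\qquad h(K)=(\partial G_0)(-K),\qquad \psi=v+\partial\Sigma,\qquad (\phi,\phi')=\sum_K\phi\,G^2\phi' .
$$

The operator $\mathcal A$ is symmetric for this bilinear form. We have $G^2\psi=\partial G$, $\mathcal C\,\partial G=\partial\chi$ and $D^2\partial\chi=\partial D$. An integration by parts gives

$$
\mathcal A\psi=\sum_P\partial D(P)\,G_0^{\rm odd}(P-K)=-\partial\Sigma_{\rm pg}.\tag{16}
$$

The surface term on a small sphere around $\mathbf p=0$ vanishes linearly with its radius.

At $q=0$ we have $G_0^x=\partial G_0$. The MT term is then $-\partial\Sigma$, and the AL term with the bare vertex is $+\partial\Sigma_{\rm pg}$. Using $\partial\Sigma=\partial\Sigma_{\rm pg}+\Delta^2h$, we find

$$
(1+\mathcal A)\Gamma^x=v-\Delta^2h,\qquad (1+\mathcal A)\psi=v+\Delta^2h.\tag{17}
$$

If $1+\mathcal A$ is invertible, then $\Gamma^x=\psi-2\Delta^2(1+\mathcal A)^{-1}h$. Two more integrations by parts give $\kappa+2(v,\psi)=0$ and $(\psi,h)=-c$, where $c=\partial^2L(0)$. Hence $n_s/m=-4\Delta^2(v,(1+\mathcal A)^{-1}h)$. Eliminating $v$ by the second relation in Eq. (17), we obtain

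$$
\frac{n_s}{m}=4\Delta^2\Big[c+\Delta^2\big(h,(1+\mathcal A)^{-1}h\big)\Big].\tag{18}
$$

This is exact at any coupling for which the inverse exists. In particular, there is then no Meissner effect without a condensate.

On the BEC side we can prove that the inverse exists and evaluate it. Fix $\mu<0$ and $\Delta_1>0$ with

$$
\Delta_1^2\,(|\mu|+6/m)<2|\mu|^3.\tag{19}
$$

For all sufficiently small $T$ and every $\Delta\in[0,\Delta_1]$, Appendix C constructs an equilibrium solution of the type assumed here, with $U$ fixed by the gap equation. The endpoint $\Delta=0$ is the transition point of a dilute gas. On these solutions $\Delta_{\rm pg}^2=\sum_P[D(P)-U]e^{i\Omega0^+}$ is of exact order $T^{3/2}$. Moreover, uniformly in $\Delta$,

$$
\Sigma_{\rm pg}=-\Delta_{\rm pg}^2G_0(-K)+O(T^{5/2}),\qquad
\mathcal A\phi=\frac{\Delta_{\rm pg}^2}{c}(h,\phi)\,h+O(T^{5/2})\|\phi\|_\infty.\tag{20}
$$

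Thus $1+\mathcal A$ is invertible. With $W=(h,h)$, the matrix element in Eq. (18) equals $W/(1+W\Delta_{\rm pg}^2/c)+O(T^{5/2})$.

By Eq. (20), $c$ and $W$ can be computed to the same accuracy with the BCS Green's function of gap $\bar\Delta^2=\Delta^2+\Delta_{\rm pg}^2$. The Fermi factors are exponentially small. With $E=(\xi^2+\bar\Delta^2)^{1/2}$ we have $G(K)G_0(-K)=1/(\omega^2+E^2)$ and $h=-v/(i\omega+\xi)^2$. The frequency integrals give

$$
W=\int_{\mathbf k}\frac{v^2(3E+\xi)}{4E^3(E+\xi)^3}>0,\qquad
c+W\bar\Delta^2=-(v,h)=\int_{\mathbf k}\frac{v^2}{4E^3}=\frac{n_s^{\rm BCS}(\bar\Delta)}{4m\bar\Delta^2}.\tag{21}
$$

Substitution in Eq. (18) gives our second main result:

$$
\boxed{\;n_s=\frac{\Delta^2}{\bar\Delta^2}\,\frac{n_s^{\rm BCS}(\bar\Delta)}{1+W\Delta_{\rm pg}^2/c}\,\Big[1+O(T^{5/2})\Big].\;}\tag{22}
$$

The standard $G_0G$ formula [7,12] is Eq. (22) without the factor $1+W\Delta_{\rm pg}^2/c$. This factor differs from one at order $T^{3/2}$, the same order as the leading thermal depletion. So the standard formula misses a leading term of the exact $G_0G$ response, even where the pseudogap approximation to the self-energy is accurate. The factor describes the backflow of noncondensed pairs and has the form of Leggett's correction for a superfluid Fermi liquid [13].

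As a check, which is not part of the lattice proof, we evaluate these expressions for a parabolic band with fermion density $n_F$. Then $n_s^{\rm BCS}=n_F$ and $Z=-\partial_\zeta L(0)=n_F/(2\bar\Delta^2)$. The pair mass $M^*=Z/c$ satisfies $M^*/2m=1+W\bar\Delta^2/c$. To first order in the thermal pair density $n_B=Z\Delta_{\rm pg}^2$, Eq. (22) becomes

$$
m(n_F-n_s)=M^*n_B.\tag{23}
$$

This is Landau's normal mass density for excitations of mass $M^*$; compare Ref. [14] for the Gaussian theory. The standard formula gives $2m\,n_B$ instead. At $\mu\to0^-$, the substitution $y=(E-\xi)/(E+\xi)$ turns Eq. (21) into beta functions:

$$
\frac{2m}{M^*}=2-\frac{\sqrt2\,\mathrm B(\tfrac14,\tfrac52)}{\mathrm B(\tfrac54,\tfrac14)}=\frac67 .
$$

The normal density there is $7/6$ of the standard value.

## V. Conclusion

We have constructed the EM response of the full $G_0G$ theory to all orders in the field, at every coupling and positive temperature. Its gauge invariance follows from a uniqueness proof and extends to the whole upper half frequency plane. Equation (13) approximates the linear vertex to any accuracy without violating the WI, and Eq. (22) corrects the superfluid density.

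These results concern the $G_0G$ equations on a lattice, and we have not taken the continuum limit. Outside the regime of Eq. (22), the formula (18) assumes that $1+\mathcal A$ is invertible. We have also not excluded poles with $\mathrm{Im}\,z>0$, which would be growing modes of the equilibrium solution. For this reason the sum rule is stated as a high frequency limit.

## Appendix A: Existence of equilibrium solutions

The use of causal functions in a fixed point argument parallels the treatment of dynamical mean field equations in Ref. [15].

**The pair propagator.** Inserting the spectral representation of $G$ gives

$$
\chi(\mathbf p,\zeta)=\int_{\mathbf k}\int\rho_{\mathbf k}(d\nu)\frac{1-f(\nu)-f(\xi_{\mathbf p-\mathbf k})}{\nu+\xi_{\mathbf p-\mathbf k}-\zeta}=\int\frac{s\,\alpha_{\mathbf p}(ds)}{s-\zeta}.
$$

Here $\alpha_{\mathbf p}\ge0$ has mass $\chi(\mathbf p,0)\le1/(4T)$, and $\int|s|\,\alpha_{\mathbf p}\le1$. Therefore

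$$
\frac{L(\mathbf p,\zeta)}\zeta=\frac{L(\mathbf p,0)}\zeta-\int\frac{\alpha_{\mathbf p}(ds)}{s-\zeta}.\tag{A1}
$$

If $L(\mathbf p,0)\ge0$, this has negative imaginary part for $\mathrm{Im}\,\zeta>0$, so $L$ has no nonreal zeros. Weak continuity on the compact zone makes the $\rho_{\mathbf k}$ tight. Hence $G$ and $\chi$ tend to zero uniformly as $|\zeta|\to\infty$ in $|\mathrm{Im}\,\zeta|\ge\epsilon$, and $D$ is bounded there.

**Causality.** Call $\Sigma$ causal if $\Sigma(-i\omega)=\Sigma(i\omega)^*$ and its values at $\omega>0$ come from an analytic function with nonpositive imaginary part in the upper half plane. By Montel's theorem these sequences form a convex cone closed under pointwise limits.

A bounded causal $\Sigma$ gives $i\omega G\to1$, so $G$ has a probability spectral measure. If $\Sigma$ is continuous in $\mathbf k$, this measure is weakly continuous, because the Matsubara values determine $G$.

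Conversely, suppose $G$ has this form, $L(\mathbf p,0)\ge0$, and $L\mathcal D=1$ with a finite positive static part. We claim that Eq. (1) gives a causal $\Sigma$. A condensate contributes a positive superposition of terms $1/(i\omega+\xi)$. For the rest, note that $L(\mathbf p,0)>0$ for almost every $\mathbf p$. At such a point, approximate $\alpha_{\mathbf p}$ by finitely many atoms away from zero, with the same mass and bounded first absolute moment. By Eq. (A1), $\zeta D$ maps the upper half plane into itself, so

$$
D=U+\sum_j\frac{a_js_j}{s_j-\zeta},\qquad a_j>0,\quad s_j\in\mathbb R\setminus\{0\}.
$$

The constant gives a real shift of $\Sigma$. Each pole contributes $a_js_j[b(s_j)+f(\xi)]/(i\omega+\xi-s_j)$, with $\xi=\xi_{\mathbf p-\mathbf k}$, and this has positive weight. Dominated convergence and integration over $\mathbf p$ prove the claim.

**The fixed point.** Fix a large number $R_*$. Given a bounded causal $\Sigma$ that is cubic symmetric and continuous in $\mathbf k$, compute $G$ and $L$. Let $\lambda\ge0$ be the smallest number such that

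$$
L(\mathbf p,0)+\lambda\ge0,\qquad T\int_{\mathbf p}[L(\mathbf p,0)+\lambda]^{-1}\le R_* .
$$

Consider the cubic symmetric positive measures $\varrho$ with $[L(\mathbf p,0)+\lambda]\varrho=T\,d^3p/(2\pi)^3$ and mass at most $R_*$, with equality if $\lambda>0$. They form a convex set. It is nonempty: if $\lambda>0$ and mass is missing, minimality forces $L+\lambda$ to have zeros, where the mass can be placed. Each $\varrho$ defines a causal $\Sigma'$ through Eq. (1), using $\varrho$ at zero frequency and $1/(L+\lambda)$ elsewhere.

If $\chi(\mathbf p,0)\le1/(2U)$, then $\mathrm{Re}\,L(P)\ge1/(2U)$. Otherwise $\alpha_{\mathbf p}$ has mass at least $1/(4U)$ in $|s|\le4U$, and Eq. (A1) applies. In both cases

$$
\mathrm{Re}\,[L(P)+\lambda]\ge\frac1{4U}\frac{\Omega^2}{\Omega^2+16U^2}.
$$

Together with $|\chi|\le1/|\Omega|$, this bounds $\Sigma'$ and $\nabla_{\mathbf k}\Sigma'$ by a constant $C_*$ independent of $\Sigma$. The part of $\Sigma'$ not containing $\varrho$ is bounded by a constant $C$ that is also independent of $R_*$.

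The cubic symmetric causal functions with supremum and Lipschitz constant at most $C_*$ form a convex set. It is compact for uniform convergence at each frequency.

The set-valued map $\Sigma\mapsto\{\Sigma'\}$ has a closed graph. Along a convergent sequence, pass to a subsequence with limits $\lambda'$ and $\varrho'$. These obey the conditions above for the limiting $L$, so $\lambda'\ge\lambda$. If $\lambda'>\lambda$, the mass of $\varrho'$ would be less than $R_*$, contradicting $\lambda'>0$. The frequency sums converge by domination.

The Fan-Glicksberg theorem [16] states that a closed-graph map with nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point. Suppose that $\lambda>0$ at this fixed point. Then for $\omega>0$,

$$
-\mathrm{Im}\,\Sigma(K)\ge\frac{R_*\,\omega}{\omega^2+\max\xi^2}-C .
$$

Since also $|G|\le1/|\omega|$, a large $R_*$ makes $\|G\|_2$ so small that $\chi(\mathbf p,0)\le1/(2U)$. The mass of $\varrho$ is then at most $2UT<R_*$, a contradiction. Hence $\lambda=0$, and the fixed point is an equilibrium solution.

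## Appendix B: Proof of the three operator properties

Let $\oint$ run counterclockwise around the strip $|\mathrm{Im}\,\nu|\le\epsilon$ and include the factor $d\nu/2\pi i$. We use three standard consequences of the Paley-Wiener theorem:

- Hardy functions on strips and half planes obey Cauchy's formula.
- The Cauchy integral of an $L^2$ function on a horizontal line has no larger $L^2$ norm on any parallel line.
- $|u(\mathbf k,\zeta)|\le C\|u(\mathbf k,\cdot)\|\,(|\mathrm{Im}\,\zeta|-\epsilon)^{-1/2}$.

The functions $G$, $\chi$ and $D-U=U\chi D$ belong to $\mathcal H$. A bosonic component also carries a separate static value $y(\mathbf p)$, used when its Matsubara argument is zero. This is a continuous function for $\chi^I$ and a finite measure for $\mathcal D^I$, with the supremum and total variation norms.

**Products.** Expand each factor in Eq. (4) into components. Every term has the form $F(\zeta)=\prod_au_a(\zeta+z_{I_a})$, where the sets $I_a$ are totally ordered by inclusion. One factor is in $\mathcal H$ and the others are bounded, as we check below for the lower order factors. For $z\in\mathcal U$, the strips belonging to distinct sets in this chain are separated by at least $\epsilon$. Cauchy's formula gives

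$$
F(\zeta)=\sum_IF_I(\zeta+z_I),\qquad F_I(\zeta)=\oint\frac{F(\nu-z_I)}{\zeta-\nu},\tag{B1}
$$

where $I$ runs over the distinct sets. Each $\|F_I\|$ is bounded by a constant times the product of the norms of the factors. In $F(\nu-z_I)$ every factor is either independent of $z$ or evaluated strictly inside its domain. Thus $F_I$ is analytic in $z$.

For a bosonic product, evaluate $F$ at $\zeta=-z_I$, using the static values of the factors with $I_a=I$, and subtract $\sum_{I'\ne I}F_{I'}(z_{I'}-z_I)$. This defines the static value of $F_I$. The equilibrium factors $\mathcal D$ have distinct sets, so at most one measure occurs. The result is a finite measure, bounded and analytic in $z$.

Each term of $G^J$ contains two factors $G\in\mathcal H$, so it is integrable on the contours. At Matsubara $z$, the residue theorem gives

$$
T\sum_\omega F(i\omega)=\sum_I\oint f(\nu)F(\nu-z_I).\tag{B2}
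$$

The right side is again bounded and analytic in $z$.

**Convolutions.** Define

$$
\hat fu(\zeta)=\oint\frac{f(\nu)u(\nu)}{\zeta-\nu},\qquad \hat bu(\zeta)=\oint\frac{[b(\nu)-T/\nu]\,u(\nu)}{\zeta-\nu}.
$$

These operators are bounded on $\mathcal H$ because $0<\epsilon<\pi T$. Insert $u(\zeta)=\oint u(\nu)/(\zeta-\nu)$ in the Matsubara convolutions and sum the two simple poles. With $\xi=\xi_{\mathbf p-\mathbf k}$ the results are

$$
\mathcal Cu(\mathbf p,\zeta)=\int_{\mathbf k}\big[\hat fu-f(-\xi)u\big](\mathbf k,\zeta-\xi),\tag{B3}
$$

$$
\mathcal B(u,y)(\mathbf k,\zeta)=\int_{\mathbf p}\Big\{\big[\hat bu+f(\xi)u\big](\mathbf p,\zeta+\xi)+T\,\frac{u(\mathbf p,\zeta+\xi)-y(\mathbf p)}{\zeta+\xi}\Big\}.\tag{B4}
$$

The static value of $\mathcal Cu$ is the original Matsubara sum, which converges absolutely. These operators act on each component separately and do not depend on $z$. Real translations are strongly continuous isometries of the Hardy space. So the operators are bounded, and their outputs are continuous functions of momentum with values in that space.

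The other convolutions in Eq. (5) have the same form. Partial fractions express $G_0^I$ as $\sum_{I'\subseteq I}\phi_{I'}(\mathbf k;z)G_0(K+Q_{I'})$. The coefficients are continuous in $\mathbf k$, and bounded and analytic on $\mathcal U$, because only nested sets occur in their denominators. The constant $U$ in $\mathcal D$ adds a frequency independent term to $\Gamma^J$.

Finally, construct the lower order $\Gamma^I$ and $\chi^I$ with $\epsilon/2$ in place of $\epsilon$. Their components are outputs of convolutions, so the pointwise estimate makes them bounded on $|\mathrm{Im}\,\zeta|\ge\epsilon$, away from their poles in $z$. This completes property 1.

**Decay.** One of $|\zeta|$ and $|\zeta+z_J|$ is at least $|z_J|/2$. Hence the supremum of $|G(\mathbf k+\mathbf q_J,\zeta+z_J)G(\mathbf k,\zeta)|$ outside the strips tends to zero as $|z_J|\to\infty$. This proves property 2.

**Compactness.** It suffices to treat $\mathcal G\mathcal B$. The term containing $y$ in Eq. (B4) is compact, because $\mathbf p\mapsto1/(\zeta+\xi_{\mathbf p-\mathbf k})$ maps the zone continuously into $\mathcal H$. Each other term is a bounded operator followed by

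$$
u\mapsto\int_{\mathbf p}\phi(\mathbf p-\mathbf k)\,u(\mathbf p,\zeta+\xi_{\mathbf p-\mathbf k})
$$

with $\phi$ continuous. On a horizontal line, Fourier transformation in $(\mathbf k,\mathrm{Re}\,\zeta)$ turns this into multiplication by $\int_{\mathbf p}\phi(\mathbf p)e^{i\mathbf p\cdot\mathbf r+it\xi_{\mathbf p}}$.

This multiplier vanishes at infinity on $\mathbb Z^3\times\mathbb R$. For $\phi=1$ its modulus is $\prod_j|J_{r_j}(t/m)|$. The Bessel functions obey $\sup_r|J_r(t)|\le C|t|^{-1/3}$, and they tend to zero as $|r|\to\infty$ uniformly for bounded $t$. General $\phi$ follow by approximation with trigonometric polynomials.

The operator $\mathcal G$ then multiplies by a continuous function of $(\mathbf k,\mathrm{Re}\,\zeta)$ that also vanishes at infinity. Cutting off both multipliers approximates their product in norm by Hilbert-Schmidt operators, so the product is compact. The components (B1) are bounded images of the values on finitely many lines. This proves property 3.

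## Appendix C: Low temperature solution on the BEC side

All constants below are uniform in $0\le\Delta\le\Delta_1$ and in small $T$.

**Zero temperature.** Let $E(x)=(x^2+\Delta^2)^{1/2}$ and $H(x,y)=(E+x)/[2E(E+y)]$. Since $\xi>0$, the BCS Green's function gives

$$
L_0(\mathbf p,\zeta)=\int_{\mathbf k}\big[H(\xi_{\mathbf k},\xi_{\mathbf k})-H(\xi_{\mathbf k},\xi_{\mathbf p-\mathbf k}-\zeta)\big].
$$

Its mixed derivative is

$$
\partial_x\partial_yH=\frac{2Ex(E+x)-\Delta^2(E+y)}{2E^3(E+y)^3}.
$$

For $x,y$ in the band, $2Ex\ge2\mu^2$ and $(E+y)/(E+x)\le(|\mu|+6/m)/|\mu|$. So Eq. (19) bounds this derivative below by some $h_0>0$.

Let $\varphi'(s)=\partial_yH(s,s)$. Then

$$
H(x,x)-H(x,y)-\varphi(x)+\varphi(y)=\int_x^y[\partial_yH(s,s)-\partial_yH(x,s)]\,ds\ge\tfrac12h_0(x-y)^2 .
$$

Put $x=\xi_{\mathbf k}$ and $y=\xi_{\mathbf p-\mathbf k}$ and integrate over $\mathbf k$. The $\varphi$ terms cancel, leaving

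$$
L_0(\mathbf p,0)\ge\frac{h_0}{2m^2}\sum_j(1-\cos p_j).\tag{C1}
$$

In $\mathrm{Re}\,\zeta<|\mu|$, the function $L_0$ has only real zeros and decreases strictly along the real axis. Choose a small $p_0$. For $p\le p_0$ there is exactly one zero in $\mathrm{Re}\,\zeta\le|\mu|/2$; it is simple and lies in $[0,|\mu|/4]$. For $p\ge p_0$ there is none in $\mathrm{Re}\,\zeta\le x_0$, for some $x_0\in(0,|\mu|/2)$.

**The self-consistent solution.** Let $\sigma(K)$ be a complex trial function for $\Sigma_{\rm pg}$, cubic symmetric and continuous in $\mathbf k$, with $\|\sigma\|_\infty<r$. For small $r$ the corresponding $G$ obeys $|G|\le C/(1+|\omega|)$. For $\mathrm{Re}\,\zeta\le3|\mu|/4$ define

$$
\tilde\chi(\mathbf p,\zeta)=\sum_K\frac{G(K)}{\zeta-i\omega-\xi_{\mathbf p-\mathbf k}},\qquad \frac1U=\tilde\chi(0,0),\qquad \tilde L=\frac1U-\tilde\chi .
$$

This auxiliary interpolation agrees with $\chi$ at Matsubara frequencies and is $O(\ln|\zeta|/|\zeta|)$ at infinity. As $r,T\to0$, $\tilde L$ and each of its derivatives converge uniformly to those of $L_0$. By Rouché's theorem the count of zeros above persists for a fixed small $r$ and all small $T$. For $p\le p_0$ we can therefore write

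$$
\tilde L=(\Omega_{\mathbf p}-\zeta)Z(\mathbf p,\zeta),\qquad \Omega_{\mathbf p}=\frac{c\,p^2}{2Z}+O(p^4),\qquad Z=Z(0,0).
$$

Both functions are smooth and cubic symmetric. The numbers $c$ and $Z$ are close to their positive zero temperature values, so $\mathrm{Re}\,\Omega_{\mathbf p}$ is at least a positive multiple of $p^2$.

Evaluate a bosonic sum by closing a contour to the left of the line $\mathrm{Re}\,\zeta=|\mu|/2$ for $p<p_0$, or $\mathrm{Re}\,\zeta=x_0$ otherwise:

$$
T\sum_\Omega\Phi(i\Omega)=-\mathop{\rm Res}_{\zeta=\Omega_{\mathbf p}}(b\Phi)+\int_{\rm line}\frac{d\zeta}{2\pi i}\,b\,\Phi.\tag{C2}
$$

The residue is absent for $p\ge p_0$. Take $\Phi=(1/\tilde L-U)G_0(P-K)$. On the line, $b$ is exponentially small in $1/T$, and $\int|\Phi|$ is bounded uniformly in $K$ by the Cauchy-Schwarz inequality. The Hartree term is also exponentially small. Up to such terms,

$$
-\sum_PD(P)G_0(P-K)=-\int_{p<p_0}\frac{b(\Omega_{\mathbf p})}{Z(\mathbf p,\Omega_{\mathbf p})}\,G_0(\mathbf p-\mathbf k,\Omega_{\mathbf p}-i\omega).\tag{C3}
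$$

The same contour, with $e^{\zeta0^+}$ in place of $G_0$, gives $\Delta_{\rm pg}^2=\int_{p<p_0}b(\Omega_{\mathbf p})/Z(\mathbf p,\Omega_{\mathbf p})$ to the same accuracy. Here one writes $D-U=U^2\chi+U^2\chi^2D$. The second term is integrable on the line, and the first has no pole and sums to a bounded multiple of $\int_{\mathbf k}f(\xi_{\mathbf k})$.

Expand $G_0$ in Eq. (C3) about $\mathbf p=0$. The linear term integrates to zero, and $\int p^2|b(\Omega_{\mathbf p})|=O(T^{5/2})$. Hence Eq. (C3) equals $-\Delta_{\rm pg}^2G_0(-K)+O(T^{5/2})$.

The map from $\sigma$ to the left side of Eq. (C3) is holomorphic on the ball of radius $r$ and bounded by $CT^{3/2}$. By Cauchy's estimate it is a contraction of the closed ball of radius $r/2$ for small $T$. By Appendix A, its iterates starting from $\sigma=0$ are causal, and so is the fixed point. This gives the required equilibrium solution and the first relation in Eq. (20).

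**The transverse kernel.** For $\phi\in\mathcal O$ with $\|\phi\|_\infty\le1$, put

$$
\ell(\mathbf p,\zeta)=\sum_K\frac{G(K)^2\phi(K)}{\zeta-i\omega-\xi_{\mathbf p-\mathbf k}}.
$$

This function is smooth, odd in $p_x$ and $O(1/|\zeta|)$ at infinity, and $\partial\ell(0)=(h,\phi)$. Apply Eq. (C2) to $\Phi=\ell\,G_0^{\rm odd}/\tilde L^2$. The line integral is again exponentially small. With $V=\ell\,G_0^{\rm odd}/Z(\mathbf p,\zeta)^2$, the double pole contributes

$$
-\int_{p<p_0}\big[b'(\Omega_{\mathbf p})V+b(\Omega_{\mathbf p})\,\partial_\zeta V\big]_{\zeta=\Omega_{\mathbf p}}
$$

to $\mathcal A\phi$. Since $\partial_\zeta V=O(p^2)$, the second term is $O(T^{5/2})$. The part of $V$ even in $\mathbf p$ is $p_x^2(h,\phi)h(K)/Z^2+O(p^4)$, and $\int p^4|b'|=O(T^{5/2})$. Finally $p_x=(Z/c)\,\partial\Omega_{\mathbf p}+O(p^3)$, so an integration by parts gives

$$
-\int_{p<p_0}p_x^2\,b'(\Omega_{\mathbf p})=\frac Zc\int_{p<p_0}b(\Omega_{\mathbf p})+O(T^{5/2})=\frac{Z^2}{c}\Delta_{\rm pg}^2+O(T^{5/2}).
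$$

This proves the second relation in Eq. (20).
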